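\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf Sparse MIMO radar without randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit pulses for multiple-input multiple-output (MIMO) radar with which compressed sensing recovers almost as many targets as there are samples. Previous guarantees of this strength need random pulses or random targets. For explicit pulses and worst-case scenes, the known guarantees stop at the square root of the pulse length $N_t$. For every $\varepsilon>0$, our pulses allow $\ell_1$-minimization to recover every separated scene with at most $N_t^{1-\varepsilon}$ targets per angle class. With $N_R$ receivers this amounts to as many as $N_RN_t^{1-\varepsilon}$ targets from $N_RN_t$ samples. The exponent $1$ is optimal. The reflectivities are arbitrary, the targets need not lie on a grid, and the reconstruction is stable under noise and clutter. The targets must be separated by a polylogarithmic number of resolution cells, and the Doppler shifts must be smaller than the bandwidth by a polylogarithmic factor. The pulses are built from the chirps $\exp(\frac{2\pi\imath}{p}\int_0^\omega P^2)$, where $P$ runs through polynomials over a prime field. Their echoes realize the lossless expanders that come from multiplicity codes.
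\end{abstract}

\section{Introduction}

A MIMO radar sends pulses from $N_T$ antennas and takes $N_t$ samples of the echoes at each of $N_R$ antennas. It has to locate targets among $N=N_TN_RN_t^2$ cells in angle, delay and Doppler shift. There are far fewer samples than cells, but most cells are empty. This makes radar a natural application of compressed sensing (CS) \cite{HS,SF}.

For random pulses the theory is well developed. Strohmer \& Friedlander \cite{SF} treated random target scenes. Dorsch \& Rauhut \cite{DR} proved the restricted isometry property (RIP) of order $s$ for $N_t\gtrsim s\log^2(s)\log^2(N)$, using the method of \cite{KMR}. They also showed that a fixed scene with random phases is recovered if $N_RN_t\gtrsim\eta s\log^3(N)$, where $\eta$ measures how unevenly the targets are spread over certain angle classes. Off the grid, separated targets with random signs are treated in \cite{HMS} for a single antenna and in \cite{Heckel} for MIMO radar. The latter result allows $\min\{N_t,N_TN_R\}$ targets, up to logarithmic factors.

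None of these results names a pulse that works, and no efficient test is known that would certify a random draw at such sparsity levels. One would like to have fixed pulses that provably recover every scene. This question goes back to the first papers on CS radar \cite{HS,PRT}, where the Alltop sequence is shown to recover about $\sqrt{N_t}$ targets. To our knowledge, that exponent has not been improved for $\ell_1$-minimization in delay and Doppler shift.

We raise the exponent from $1/2$ to $1-o(1)$ for separated targets. The result is deterministic, holds uniformly over all such scenes, and applies both on and off the grid. Its dependence on $\eta$ is the one found in \cite{DR} for random pulses and random phases.

\subsection{The MIMO radar model}

We use the model of \cite{DR}, but allow real target parameters. Write $e(x)=e^{2\pi\imath x}$ and $e_q(x)=e(x/q)$. Time is measured in samples. The pulses $s_0,\dots,s_{N_T-1}$ are $N_t$-periodic and band-limited, so they are linear combinations of the functions $e(\xi t/N_t)$ with integers $|\xi|<N_t/2$. A target with angle parameter $\beta$, delay $\tau$ and Doppler shift $f$ is described by
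\[
 \Theta=(\alpha,\vartheta,\tau,f),\qquad \alpha=\beta\bmod N_R,\qquad \vartheta=\beta/N_R\bmod N_T .
\]
Here $\alpha$ and $\vartheta$ are the angles seen by the receive array and the transmit array. The echo of a target of unit reflectivity is
\begin{equation}\label{eq:column}
 [\vc A_\Theta]_{j,t}=e\Big(\frac{j\alpha}{N_R}\Big)\,e\Big(\frac{ft}{N_t}\Big)\sum_{i=0}^{N_T-1}e\Big(\frac{i\vartheta}{N_T}\Big)s_i(t-\tau),
 \qquad 0\le j<N_R,\quad 0\le t<N_t .
\end{equation}
Integer values of $\beta,\tau,f$ form the \emph{grid}, and the corresponding echoes are the columns of the matrix in \cite{DR}.

We never use the relation between $\alpha$ and $\vartheta$. Thus $\Theta$ may be any point of the torus
\[
 (\R/N_R\Z)\times(\R/N_T\Z)\times(\R/N_t\Z)^2 .
\]
We write $|\Theta-\Theta'|$ for the largest of the four distances between coordinates. If $N_R=1$ or $N_T=1$, the corresponding coordinate has no effect on \eqref{eq:column} and is omitted throughout.

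\subsubsection*{The linear measurement model}
Let $\mathcal X$ be a compact set of admissible parameters, for instance a part of the grid or of the torus. A \emph{target scene} is a complex measure $\mu$ on $\mathcal X$, and $\|\mu\|$ denotes its total variation. The radar records
\begin{equation}\label{eq:data}
 \vc y=\vc A\mu+\vc n\in\C^{N_RN_t},\qquad \vc A\mu=\int\vc A_\Theta\,d\mu(\Theta),\qquad \|\vc n\|_2\le\varrho .
\end{equation}

\subsection{Recovery via $\ell_1$-minimization and the square-root bottleneck}

We reconstruct the scene by solving
\begin{equation}\label{eq:bp}
 \min\|\tilde\mu\|\quad\text{over all measures $\tilde\mu$ on $\mathcal X$ with}\quad \|\vc A\tilde\mu-\vc y\|_2\le\varrho .
\end{equation}
If $\mathcal X$ is finite, this is basis pursuit denoising.

The deterministic guarantees in \cite{HS,PRT} are derived from the coherence of $\vc A$, and the Welch bound confines that method to about $\sqrt{N_t}$ targets. This bottleneck has been overcome when the matrix may be chosen freely. Adjacency matrices of lossless expanders allow $\ell_1$-recovery at almost linear sparsity \cite{BGIKS,GUV}. Explicit matrices with $m$ rows are known to have the RIP of order $m^{1/2+\varepsilon_0}$ \cite{BDFKK} and, very recently, of order $m^{2/3-o(1)}$ \cite{KM}. These are not radar matrices. In \eqref{eq:column} only the pulses can be chosen, and a single pulse determines $N_t^2$ columns.

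There are also algebraic results for radar. The method of \cite{BGE} needs a number of samples that is quadratic in the number of targets in the worst case. The windows of \cite{Mal} determine all scenes with $N_t/2$ targets on the grid, but come without an efficient and stable decoder.

\subsection{A deterministic recovery result}

The construction depends on an integer $d\ge1$. We set
\begin{equation}\label{eq:params}
 \ell=\lceil C_0\log N\rceil,\qquad \Delta=\ell^{23}N_t^{1/(d+1)},\qquad\text{and assume}\quad N_t\ge\max\{2,\ell^{25d}\}.
\end{equation}
Here $C_0$ is a sufficiently large absolute constant.

\subsubsection*{Balanced and separated support sets}

\begin{definition}\label{def:support}
A finite set $S$ of parameters is \emph{separated} if any two of its points are at distance at least $5\ell$ in one of the coordinates $\alpha,\vartheta,f$, or at distance at least $\Delta$ in the coordinate $\tau$. Its \emph{balancedness parameter} is
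\[
 \eta=\frac{N_R}{|S|}\max_{\alpha_0}\big|\{\Theta\in S:\alpha\in[\alpha_0,\alpha_0+1)\}\big| .
\]
\end{definition}

On the grid, $\eta$ is the parameter introduced in \cite{DR}, and $\eta|S|/N_R$ is the largest number of targets in one angle class. We write $B_a=\{\Theta:|\Theta-a|<1\}$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:params}. The pulses defined in \eqref{eq:pulses} below can be computed deterministically in polynomial time, and their total energy satisfies $\sum_{i,t}|s_i(t)|^2\le N_TN_t$. Suppose that $|f|\le N_t/\Delta$ on $\mathcal X$. Let $S\subset\mathcal X$ be any separated set with
\begin{equation}\label{eq:sparsity}
 \eta|S|\le\frac{N_RN_t}{\Delta\,\ell^{45d}} .
\end{equation}
Let $\mu=\sum_{a\in S}\mu_a\delta_a+\mu'$, with arbitrary $\mu_a\in\C$ and an arbitrary measure $\mu'$ on $\mathcal X$. Then, for any data \eqref{eq:data}, every solution $\mu^\#$ of \eqref{eq:bp} satisfies
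\begin{equation}\label{eq:error}
 \sum_{a\in S}|\mu^\#(B_a)-\mu_a|+\int\min\{1,\dist(\Theta,S)^2\}\,d|\mu^\#|(\Theta)
 \le C\ell^2\|\mu'\|+\ell^{27d}\frac{\varrho\sqrt{|S|}}{\sqrt{N_TN_RN_t}} .
\end{equation}
In particular, $\mu^\#=\mu$ if $\mu'=0$ and $\varrho=0$.
\end{theorem}

Already $d=2$ gives $N_t^{2/3}$ targets per class, up to logarithmic factors. If $N_T$ and $N_R$ are polynomial in $N_t$ and $d\approx\sqrt{\log N_t/\log\log N_t}$, then both $\Delta$ and $\ell^{45d}$ are of size
\[
 \exp\big(O(\sqrt{\log N_t\log\log N_t})\big)=N_t^{o(1)} .
\]
A larger $d$ makes $\Delta$ polylogarithmic.

\begin{corollary}\label{cor:main}
Let $0<\varepsilon\le1$ and $N_t\ge\max\{2,\ell^{226/\varepsilon^2}\}$, and take $d=\lfloor\varepsilon\log N_t/(90\log\ell)\rfloor$. Then $\Delta\le\ell^{113/\varepsilon}$, and Theorem \ref{thm:main} applies to every separated set $S\subset\mathcal X$ with
\[
 \eta|S|\le N_RN_t^{1-\varepsilon}.
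\]
If $\mathcal X$ is the part of the grid with $|f|\le N_t/\Delta$, then for every $\vc x\in\C^{\mathcal X}$ and every such $S$, basis pursuit denoising satisfies
\[
 \|\vc x^\#-\vc x\|_1\le C\ell^2\|\vc x_{S^c}\|_1+N_t^{\varepsilon/2}\frac{\varrho\sqrt{|S|}}{\sqrt{N_TN_RN_t}} .
\]
\end{corollary}

\begin{remark}
The derivation of the model in \cite{DR} already assumes that the Doppler shifts are much smaller than the bandwidth. Some separation is unavoidable for stable recovery off the grid. However, we need a polylogarithmic separation where random pulses need only a constant one, and we need it on the grid as well. We do not prove the RIP. The problem for all scenes on the full cyclic grid, without separation, remains open. Our constants are not optimized, and the construction is of asymptotic rather than practical interest.
\end{remark}

\subsubsection*{Optimality}
The restrictions on the scene leave both classical obstructions in place. Suppose that $\Delta^3\le N_t/8$, and take any pulses. Fix an angle, and consider the delays and the admissible Doppler shifts that are multiples of $\lceil\Delta\rceil$. They contain a separated set of at least $N_t^2/(4\Delta^3)\ge2N_t$ points whose echoes lie in a space of dimension $N_t$.

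Any $N_t+1$ of these echoes are linearly dependent. Hence no method can recover all separated scenes with $s$ targets per class if $s>N_t/2$, and the exponent $1$ is optimal. Moreover, by the Welch bound the coherence of these echoes is at least $(2N_t)^{-1/2}$, so coherence estimates still stop at $\sqrt{N_t}$. For the Alltop sequence, stable recovery of separated scenes actually fails at this level, see Appendix \ref{app:alltop}.

\subsection{The pulses}\label{sec:pulses}

\subsubsection*{Choice of the primes}
Consider a run $q_1<\dots<q_d$ of consecutive primes with $q_1\ge\ell^2$. Let $n=q_1\cdots q_d$, and let $p$ be the least prime with $p\ge\ell^{20}q_d$. We take the last run for which $4pn\le N_t$.

Since $d\le\ell\le\sqrt{q_1}$, the prime number theorem shows that each run and the prime following it lie in $[q_1,2q_1]$. Thus the first run has $4pn\le\ell^{25d}\le N_t$, and passing from one run to the next increases $pn$ by a factor of at most $8$. It follows that
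\begin{equation}\label{eq:sizes}
 \ell^{20}\le\frac p{q_j}\le4\ell^{20},\qquad \frac{N_t}{32}\le pn\le\frac{N_t}4,\qquad \frac{N_t}n\le\frac{\Delta}{\ell^2}.
\end{equation}
For the last inequality, note that $p^{d+1}\le(4\ell^{20})^dpn$, so that $N_t/n\le32p\le128\ell^{20}N_t^{1/(d+1)}$.

\subsubsection*{The codes}
For a vector $k=(k_0,k_1,\dots)$ over $\F_p$, let $P_k(X)=\sum_jk_jX^j$. Put $d'=\lceil\log_pN_T\rceil$, and identify each $v\in\{0,\dots,N_T-1\}$ with its digits in $\F_p^{d'}$. For $\omega\in\F_p$ and $v\in\F_p^{d'}$ define the chirp
\begin{equation}\label{eq:chirp}
 G_{\omega,v}(k)=p^{-d/2}\,e_p\Big(-\frac12\int_0^\omega\big(P_k(X)-X^dP_v(X)\big)^2dX\Big),\qquad k\in\F_p^d .
\end{equation}
The factor $\frac12$ and the formal integral are taken in $\F_p$, which is possible because $p>2(d+d')$. We fold the chirp onto $\Z_n$ by setting
\begin{equation}\label{eq:code}
 g_{\omega,v}(\xi)=\Big(\frac n{(2p)^d}\Big)^{1/2}\sum_{k}G_{\omega,v}(k),\qquad \xi\in\Z_n .
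\end{equation}
The sum runs over all $k\in\{0,\dots,p-1\}^d$ with $k_{j-1}\equiv\xi\pmod{q_j}$ for $j=1,\dots,d$.

\subsubsection*{Bands and beams}
For $L\ge1$, let $w^L=(w^L_0,\dots,w^L_{L-1})$ be the positive unit vector that is constant if $L\le\ell$, and proportional to $\exp(-\pi\ell(i/L-1/2)^2)$ if $L>\ell$. For $\omega\in\{0,\dots,p-1\}$, put $\xi_\omega=(4\omega+1)n-\lfloor N_t/2\rfloor$. The pulses are
\begin{equation}\label{eq:pulses}
 s_i(t)=\frac1\ell\sqrt{\frac np}\;w^{N_T}_i\sum_{v=0}^{N_T-1}e\Big(-\frac{iv}{N_T}\Big)\sum_{\omega=0}^{p-1}\sum_{\xi=0}^{n-1}w^n_\xi\,g_{\omega,v}(\xi)\,e\Big(\frac{(\xi_\omega+\xi)t}{N_t}\Big).
\end{equation}
In words, the spectrum is divided into $p$ bands, and in band $\omega$ the code $g_{\omega,v}$ is sent in the direction $v$.

The idea is as follows. A chirp turns a time-frequency shift into a single modulation, so its echo sorts the targets into buckets. This property is used, for example, in the algorithms of \cite{FGHSS}. The chirps \eqref{eq:chirp} are chosen so that, in every sparse scene, the targets collide in only few of the $p$ bands. Explicit hashing was used in a related way for the Walsh--Hadamard transform in \cite{CI}. In radar there is an additional constraint, since a chirp can only produce a hash function given by a \emph{symmetric} matrix. The key observation is that the expanders of Kalev \& Ta-Shma \cite{KT} can be written in this form.

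\subsection*{Outline}
In Section \ref{sec:codes} we prove a null space estimate for the codes, first over $\F_p^d$ and then over $\Z_n$. In Section \ref{sec:recovery} we apply it to the radar measurements and prove Theorem \ref{thm:main} and Corollary \ref{cor:main}. The Appendix contains two Fourier calculations and the example for the Alltop sequence.

\subsection*{Notation}
The letters $c,C$ denote positive absolute constants that do not depend on $C_0$. We may therefore assume that $\ell$ is large in terms of them. We write $\E_\omega$ for the average over $\omega\in\F_p$. For a family of vectors $(x_\omega)$, the vector $\bar x=\max_\omega|x_\omega|$ is the entrywise maximum. Time-frequency shifts on $\Z_q$ and on $\F_p^d$ are denoted by
\[
 \pi_q(u,z)g(\xi)=e_q(z\xi)g(\xi-u),\qquad \pi_p(u,z)G(k)=e_p(z\cdot k)G(k-u).
\]

\section{A null space estimate for the codes}\label{sec:codes}

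Let $\mathcal G=\{0,\dots,N_T-1\}\times\Z_n^2$. For $x\in\C^{\mathcal G}$ put
\[
 \Phi_\omega x=\sum_{(v,u,z)\in\mathcal G}x(v,u,z)\,\pi_n(u,z)g_{\omega,v}.
\]
The following estimate is the main ingredient of the paper. It involves no separation and allows all $n^2$ time-frequency shifts.

\begin{proposition}\label{prop:codes}
We have $\|g_{\omega,v}\|_2\le1$. For every $T\subset\mathcal G$ with $|T|\le n\ell^{-42d}$ and all $x_\omega\in\C^{\mathcal G}$,
\[
 \E_\omega\|x_\omega|_T\|_1\le C\ell^{-8}\|\bar x\|_1+\ell^{21d}\sqrt{|T|}\;\E_\omega\|\Phi_\omega x_\omega\|_2 .
\]
\end{proposition}

\subsection{Reformulation as a hashing problem}

Let $\mathcal C=\F_p^{d'}\times\F_p^d\times\F_p^d$. To $b=(v,u,z)\in\mathcal C$ we attach a polynomial and a polynomial curve,
\[
 R_b=P_u+X^dP_v,\qquad h_b(X)=\Big(z_j+\int_0^Xt^jR_b(t)\,dt\Big)_{0\le j<d}.
\]
Distinct $b$ give distinct curves, and all components have degree less than $D=2(d+d')\le4\ell$. Expanding the square $(P_k-R_b)^2$ gives
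\begin{equation}\label{eq:hash}
 \pi_p(u,z)G_{\omega,v}(k)=e_p\Big(-\frac12\int_0^\omega R_b^2\Big)\,e_p\big(k\cdot h_b(\omega)\big)\,G_{\omega,0}(k).
\end{equation}
The vectors $e_p(k\cdot h)G_{\omega,0}(k)$, $h\in\F_p^d$, form an orthonormal basis. Up to a phase, the echo of $b$ is therefore the basis vector with label $h_b(\omega)$.

After an invertible linear change of coordinates, $h_b(\omega)$ lists the derivatives of orders $0,\dots,d-1$ at $\omega$ of a polynomial whose $d$th derivative is $R_b$. So the curves form a multiplicity code. The symmetry of the matrix $(\int_0^\omega t^{j+j'}dt)_{j,j'}$ reflects the classical fact that the middle osculating spaces of a rational normal curve of odd degree are Lagrangian. The next lemma is a form of the expansion theorem of \cite{KT}. The proof follows their argument, which builds on \cite{GUV}.

\begin{lemma}\label{lem:owner}
Let $H\ge1$ be an integer with $B=(d+1)DH<p$, and let $\Gamma\subset\F_p\times\F_p^d$ satisfy $|\Gamma|<H^{d+1}$. Then one can give each point of $\Gamma$ at most one \emph{owner} $b\in\mathcal C$, whose curve passes through that point, so that the following holds. For every $b\in\mathcal C$, there are at most $B$ values of $\omega$ for which $(\omega,h_b(\omega))$ lies in $\Gamma$ and is not owned by $b$.
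\end{lemma}

\begin{proof}
By counting dimensions, there is a nonzero polynomial $Q_0(X,Y_0,\dots,Y_{d-1})$, of degree less than $H$ in each variable, that vanishes on $\Gamma$. Give $X$ weight $1$ and each $Y_j$ weight $D$. Then $Q_0$ has weighted degree at most $B$. For a polynomial $Q$, write
\[
 Q[b](X)=Q(X,h_b(X)),\qquad Q^\flat=\sum_{j<d}X^j\,\partial_{Y_j}Q .
\]
The degree of $Q[b]$ is at most the weighted degree of $Q$, and the chain rule gives
\begin{equation}\label{eq:chain}
 Q[b]'=(\partial_XQ)[b]+R_b\,Q^\flat[b].
\end{equation}

As long as $Q_l$ is not constant, put $Q_{l+1}=Q_l^\flat$ if this is nonzero, and $Q_{l+1}=\partial_XQ_l$ otherwise. Both operations lower the weighted degree. Also $Q_{l+1}\neq0$. Indeed, all degrees are below $p$, so $\partial_XQ_l=0$ means that $Q_l$ does not involve $X$. Then $Q_l^\flat=0$ forces every $\partial_{Y_j}Q_l$ to vanish, and $Q_l$ is constant. Hence the sequence ends with a nonzero constant.

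The \emph{level} of $b$ is the least $l$ with $Q_l[b]\neq0$. If $b$ has level $l\ge1$, we let it own those points $(\omega,h_b(\omega))\in\Gamma$ at which $Q_l$ does not vanish. A curve of level $0$ owns nothing. In both cases, every value of $\omega$ counted in the lemma is a root of the nonzero polynomial $Q_l[b]$. So there are at most $B$ of them.

Suppose that $b\neq\tilde b$ own the same point $(\omega,h)$. Both have the same level $l\ge1$, namely the least index with $Q_l(\omega,h)\neq0$. Put $Q=Q_{l-1}$, so that $Q[b]=Q[\tilde b]=0$. If $Q^\flat$ were zero, \eqref{eq:chain} would give $Q_l[b]=(\partial_XQ)[b]=0$. Hence $Q_l=Q^\flat$, and the rational function $F=-\partial_XQ/Q^\flat$ is regular at $(\omega,h)$. By \eqref{eq:chain},
\[
 R_b=F(X,h_b(X)),\qquad R_{\tilde b}=F(X,h_{\tilde b}(X)).
\]
Let $m$ be the least order of vanishing at $\omega$ of a component of $h_b-h_{\tilde b}$. Then $1\le m<p$. The last display shows that $R_b-R_{\tilde b}$ vanishes at $\omega$ to order at least $m$. So does the derivative $X^j(R_b-R_{\tilde b})$ of each component. But the derivative of a component of order $m$ has order exactly $m-1$, a contradiction.
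\end{proof}

\begin{corollary}\label{cor:field}
Let $T^*\subset\mathcal C$ with $|T^*|<4^{-d}n$. For all $x^*_\omega\in\C^{\mathcal C}$,
\[
 \E_\omega\|x^*_\omega|_{T^*}\|_1\le16\ell^{-8}\|\bar x^*\|_1+\sqrt{|T^*|}\;\E_\omega\Big\|\sum_{b=(v,u,z)}x^*_\omega(b)\,\pi_p(u,z)G_{\omega,v}\Big\|_2 .
\]
\end{corollary}

\begin{proof}
Take $H=\lfloor p\ell^{-10}\rfloor$, so that $B\le8\ell^{-8}p$. Let $\Gamma=\{(\omega,h_b(\omega)):\omega\in\F_p,\ b\in T^*\}$. By \eqref{eq:sizes},
\[
 H^{d+1}\ge p\cdot n\ell^{20d}\,(2\ell^{10})^{-2d}=4^{-d}pn>|\Gamma|,
\]
so Lemma \ref{lem:owner} applies. Call a pair $(b,\omega)$ \emph{stray} if $(\omega,h_b(\omega))\in\Gamma$ and $b$ does not own this point. The sum of $|x^*_\omega(b)|$ over all stray pairs is at most $B\|\bar x^*\|_1$.

Let $\gamma_\omega(h)$ be the coefficients of the vector on the right-hand side in the orthonormal basis from \eqref{eq:hash}. If $b$ owns $(\omega,h)$, then all other curves through this point give stray pairs, and
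\[
 |x^*_\omega(b)|\le|\gamma_\omega(h)|+\sum_{\tilde b\neq b:\ h_{\tilde b}(\omega)=h}|x^*_\omega(\tilde b)| .
\]
For $b\in T^*$, either $(b,\omega)$ is stray or $b$ owns $(\omega,h_b(\omega))$. Summing over the owned points and over the stray pairs, we obtain
\[
 \sum_\omega\|x^*_\omega|_{T^*}\|_1\le2B\|\bar x^*\|_1+\sum_{(\omega,h)\in\Gamma}|\gamma_\omega(h)| .
\]
For each $\omega$, the last sum has at most $|T^*|$ terms. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Passing to the cyclic group}

Radar produces shifts on a cyclic group and not on $\F_p^d$. The next lemma converts a time-frequency shift on $\Z_q$ into an approximate average of time-frequency shifts on $\F_p$, in such a way that distinct shifts remain distinguishable. Define $\mathcal T_q\colon\C^{\F_p}\to\C^{\Z_q}$ by
\[
 \mathcal T_qG(\xi)=\sqrt{\frac q{2p}}\sum_{0\le k<p,\ k\equiv\xi\ (q)}G(k).
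\]

\begin{lemma}\label{lem:lift}
Let $q\ge2$ and $p\ge100q$. Then $\|\mathcal T_q\|_{2\to2}\le1$, and there is a linear map $\mathcal R_q\colon\C^{\Z_q}\to\C^{\F_p}$ with $\|\mathcal R_q\|_{2\to2}\le2$ such that, for all $b\in\Z_q^2$,
\[
 \mathcal R_q\,\pi_q(b)\,\mathcal T_q=\sum_{b'\in\F_p^2}\chi_b(b')\,\pi_p(b'),\qquad \|\chi_b-\chi_b^0\|_1\le C\sqrt{q/p}\,\log p .
\]
Here the $\chi_b^0$ are probability vectors with pairwise disjoint supports, each of size at most $(2p/q)^2$.
\end{lemma}

The proof is given in Appendix \ref{app:lift}.

\subsection{Proof of Proposition \ref{prop:codes}}

We identify $\Z_n$ with $\prod_j\Z_{q_j}$ by the Chinese remainder theorem. The operators $\pi_n(u,z)$ then correspond bijectively to the tensor products of time-frequency shifts on the factors. Let $\mathcal T=\bigotimes_j\mathcal T_{q_j}$ and $\mathcal R=\bigotimes_j\mathcal R_{q_j}$. By \eqref{eq:code} we have $g_{\omega,v}=\mathcal TG_{\omega,v}$, so $\|g_{\omega,v}\|_2\le1$.

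Take tensor products of the vectors in Lemma \ref{lem:lift}, leaving the index $v$ unchanged. This gives vectors $\chi_b,\chi_b^0\in\C^{\mathcal C}$ for $b\in\mathcal G$. The $\chi_b^0$ are probability vectors with disjoint supports. By \eqref{eq:sizes}, each support has size at most $(8\ell^{20})^{2d}\le\ell^{41d}$, and
\[
 \|\chi_b-\chi_b^0\|_1\le(1+C\ell^{-9})^d-1\le C\ell^{-8}.
\]

Put $x^*_\omega=\sum_bx_\omega(b)\chi_b$, and let $T^*$ be the union of the supports of $\chi_b^0$ over $b\in T$. Then $|T^*|\le\ell^{41d}|T|<4^{-d}n$. Moreover,
\[
 \|\bar x^*\|_1\le2\|\bar x\|_1,\qquad \|x_\omega|_T\|_1\le\|x^*_\omega|_{T^*}\|_1+C\ell^{-8}\|\bar x\|_1 .
\]
The vector on the right-hand side of Corollary \ref{cor:field} equals $\mathcal R\Phi_\omega x_\omega$. Since $\|\mathcal R\|_{2\to2}\le2^d$ and $2^d\sqrt{|T^*|}\le\ell^{21d}\sqrt{|T|}$, the corollary gives the assertion.\qed

\section{Uniform recovery on and off the grid}\label{sec:recovery}

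Throughout this section, $\mathcal X$ and $S$ are as in Theorem \ref{thm:main}. We first show that, after linear processing, the measurements of an arbitrary scene take the form treated in Proposition \ref{prop:codes}. This processing is used only in the proof. The program \eqref{eq:bp} works with the raw data.

\subsection{Reformulation on a grid of cells}

For the tapers $w^L$ of Section \ref{sec:pulses}, define two functions on $\R/L\Z$,
\[
 \kappa_L(x)=L^{-1/2}\sum_{i<L}w^L_i\,e(ix/L),\qquad k_L(x)=\sum_{i<L}(w^L_i)^2e(ix/L).
\]
Fourier inversion and Parseval's identity on $\Z_L$ read
\begin{equation}\label{eq:fourier}
 w^L_ie(ix/L)=L^{-1/2}\sum_{z\in\Z_L}\kappa_L(x-z)e_L(iz),\qquad
 \sum_{z\in\Z_L}\kappa_L(x-z)\overline{\kappa_L(x'-z)}=k_L(x-x').
\end{equation}
The following estimates are proved in Appendix \ref{app:taper}. Here $|x|$ is the distance from $x$ to $L\Z$.

\begin{lemma}\label{lem:taper}
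We have $(w^L_i)^2\le C\sqrt\ell/L$. The function $\kappa_L$ and its first two derivatives are bounded by $C$ everywhere, and by $Ce^{-\ell/2}$ where $|x|\ge\ell$. If $L\ge2$, then $|k_L(x)|\le1-c\ell^{-1}\min\{1,|x|^2\}$.
\end{lemma}

A \emph{cell} is an index $\iota=(r,v,u,z)\in\Z_{N_R}\times\Z_{N_T}\times\Z_{N_t}\times\Z_n$. There are at most $N$ cells. We take $u$ to be the representative of least absolute value, and define
\[
 \psi_{\omega,\iota}(\Theta)=\kappa_{N_R}(\alpha-r)\,\kappa_{N_T}(\vartheta-v)\,\kappa_{N_t}(f-u)\,\kappa_n\Big(-\frac{n\tau}{N_t}-z\Big)\,e\Big(-\frac{\xi_\omega\tau}{N_t}\Big).
\]
Let $I(\Theta)$ be the set of cells for which the arguments of all four functions $\kappa$ have absolute value at most $\ell+1$. Then $|I(\Theta)|\le(2\ell+3)^4$.

For a smooth function $\phi$, let $[\phi]_\Theta$ be the supremum over $B_\Theta$ of the absolute values of $\phi$ and its partial derivatives of order at most two. Lemma \ref{lem:taper} gives
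\begin{equation}\label{eq:local}
 [\psi_{\omega,\iota}]_\Theta\le C\quad\text{for all }\iota,\qquad [\psi_{\omega,\iota}]_\Theta\le Ce^{-\ell/2}\quad\text{for }\iota\notin I(\Theta).
\end{equation}

For $a\in S$, let $U_a$ be the open box around $a$ with radius $\Delta/2$ in the delay and radius $5\ell/2$ in the other coordinates. These boxes are disjoint because $S$ is separated. By \eqref{eq:sizes},
\begin{equation}\label{eq:disjoint}
 I(\Theta)\cap I(a)=\emptyset\qquad\text{whenever }\Theta\notin U_a .
\end{equation}
Also, $|f|\le n/\ell^2$ on $\mathcal X$ and $n\ge\ell^2$. So for $\Theta\in\mathcal X$, every cell in $I(\Theta)$ has $|u|<n/2$.

For a measure $\nu$ on $\mathcal X$, put
\[
 x_\omega(\iota)=\int\psi_{\omega,\iota}\,d\nu,\qquad Z_a=\E_\omega\sum_{\iota\in I(a)}|x_\omega(\iota)|,\qquad Z=\sum_{a\in S}Z_a .
\]

\begin{lemma}\label{lem:cells}
For every measure $\nu$ on $\mathcal X$,
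\[
 Z\le C\ell^{-8}\|\bar x\|_1+N_t\sum_{\iota:\,|u|>n/2}\bar x(\iota)+C\ell^{21d+7/2}\frac{\sqrt{|S|}\,\|\vc A\nu\|_2}{\sqrt{N_TN_RN_t}} .
\]
\end{lemma}

\begin{proof}
We taper the data and take a discrete Fourier transform. For $r\in\Z_{N_R}$ and $\zeta\in\Z_{N_t}$, let
\[
 W_r(\zeta)=\frac{\ell\sqrt p}{\sqrt{N_TN_RN_t}}\sum_{j,t}w^{N_R}_jw^{N_t}_t\,[\vc A\nu]_{j,t}\;e\Big(-\frac{jr}{N_R}-\frac{t\zeta}{N_t}\Big).
\]
Insert \eqref{eq:pulses} into \eqref{eq:column}, and expand $w^n_\xi e(-\xi\tau/N_t)$ by \eqref{eq:fourier}. The sums over $j$, $i$ and $t$ produce the factors $\kappa_{N_R}(\alpha-r)$, $\kappa_{N_T}(\vartheta-v)$ and $\kappa_{N_t}(f-u)$, where $u=\zeta-\xi_\omega-\xi$. The constants cancel, and we find
\[
 W_r=\sum_\omega\sum_{v,u,z}x_\omega(r,v,u,z)\,\vc b_{\omega,v,u,z},\qquad
 \vc b_{\omega,v,u,z}=\sum_{\xi=0}^{n-1}e_n(z\xi)g_{\omega,v}(\xi)\,\vc e_{\xi_\omega+\xi+u}.
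\]
Here $\vc e_\zeta$ are the standard basis vectors, so $\|\vc b_{\omega,v,u,z}\|_2\le1$.

Next we fold each band modulo $n$. Define $W_{r,\omega}\in\C^{\Z_n}$ by
\[
 W_{r,\omega}(\xi)=\sum_{-n\le k<2n,\ k\equiv\xi\ (n)}W_r(\xi_\omega+k).
\]
The intervals $\xi_\omega+[-n,2n)$ are disjoint in $\Z_{N_t}$. The bound on the tapers in Lemma \ref{lem:taper} therefore gives
\begin{equation}\label{eq:energy}
 \E_\omega\sum_r\|W_{r,\omega}\|_2^2\le\frac3p\sum_r\|W_r\|_2^2\le\frac{C\ell^3\|\vc A\nu\|_2^2}{N_TN_RN_t}.
\end{equation}

If $|u|<n/2$, then $\vc b_{\omega,v,u,z}$ is supported in $\xi_\omega+[-n,2n)$ and folds to $e_n(-uz)\pi_n(u,z)g_{\omega,v}$. Since $n$ is odd, these values of $u$ represent $\Z_n$. Define $x_{r,\omega}\in\C^{\mathcal G}$ by $x_{r,\omega}(v,u,z)=e_n(-uz)x_\omega(r,v,u,z)$ for $|u|<n/2$. Then
\[
 \|\Phi_\omega x_{r,\omega}-W_{r,\omega}\|_2\le\sqrt3\,p\sum_{v,z}\sum_{|u|>n/2}\bar x(r,v,u,z).
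\]

Let $T_r\subset\mathcal G$ consist of those $(v,u,z)$ for which $(r,v,u,z)\in\bigcup_aI(a)$. At most $(2\ell+3)\eta|S|/N_R$ targets contribute to $T_r$, each with at most $(2\ell+3)^3$ cells. By \eqref{eq:sparsity} and \eqref{eq:sizes}, $|T_r|\le n\ell^{-42d}$. By \eqref{eq:disjoint}, $Z=\sum_r\E_\omega\|x_{r,\omega}|_{T_r}\|_1$.

We apply Proposition \ref{prop:codes} for each $r$ and sum. The cells with $|u|>n/2$ enter with a factor $\sqrt3\,p\,\ell^{21d}\sqrt{|T_r|}\le N_t$. The terms $\|W_{r,\omega}\|_2$ are handled by the Cauchy--Schwarz inequality, using \eqref{eq:energy} and $\sum_r|T_r|\le C\ell^4|S|$.
\end{proof}

\subsection{Estimates for the local moments}

As in \cite{CFG}, we measure $\nu$ by its moments near the targets. Number the coordinates of $\Theta$ by $k=1,\dots,4$, and set
\[
 m_0(a)=\nu(B_a),\qquad m_k(a)=\int_{B_a}(\Theta-a)_k\,d\nu,\qquad J=\int\min\{1,\dist(\Theta,S)^2\}\,d|\nu| .
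\]
We combine these quantities in the positive measure
\[
 \sigma=\sum_{a\in S}\|m(a)\|_1\,\delta_a+\min\{1,\dist(\cdot,S)^2\}\,|\nu| .
\]
Taylor expansion around each $a$ shows that, for every smooth $\phi$,
\begin{equation}\label{eq:taylor}
 \Big|\int_E\phi\,d\nu\Big|\le C\int_E[\phi]_\Theta\,d\sigma(\Theta),
\end{equation}
provided that each ball $B_a$ is either contained in $E$ or disjoint from it. Combining \eqref{eq:taylor} with \eqref{eq:local} gives
\begin{equation}\label{eq:xbar}
 \|\bar x\|_1\le C\ell^4\|\sigma\|,\qquad N_t\sum_{\iota:\,|u|>n/2}\bar x(\iota)\le C\delta\|\sigma\|,\qquad\text{where }\delta=N^3e^{-\ell/2}.
\end{equation}
Since $|S|\le N$ and $C_0$ is large, we have $|S|\delta\le\ell^{-8}$.

Now consider the kernel
\[
 K(\Theta-a)=\E_\omega\sum_\iota\overline{\psi_{\omega,\iota}(a)}\,\psi_{\omega,\iota}(\Theta).
\]
By \eqref{eq:fourier}, it does depend only on $\Theta-a$, and
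\[
 K(\Theta)=k_{N_R}(\alpha)\,k_{N_T}(\vartheta)\,k_{N_t}(f)\,k_n\Big(-\frac{n\tau}{N_t}\Big)\,\E_\omega e\Big(-\frac{\xi_\omega\tau}{N_t}\Big).
\]
We claim that
\begin{equation}\label{eq:peak}
 K(0)=1,\qquad |K(\Theta)|\le1-c\ell^{-1}\min\{1,|\Theta|^2\}.
\end{equation}
For the coordinates $\alpha,\vartheta,f$ this is Lemma \ref{lem:taper}. If $|\tau|\ge N_t/(8n)$, the same lemma bounds the factor $k_n$ by $1-c/\ell$. For smaller $|\tau|$ we use the last factor, which is a Dirichlet kernel. By \eqref{eq:dirichlet} in Appendix \ref{app:taper} and $pn\ge N_t/32$, its modulus is at most $1-c\min\{1,\tau^2\}$.

\begin{lemma}\label{lem:moments}
Let $J_a$ be the contribution of $U_a$ to $J$. For every $a\in S$,
\[
 \Big|\int_{U_a}K(\Theta-a)\,d\nu\Big|\le C\big(Z_a+\delta\|\sigma\|\big),\qquad
 \|m(a)\|_1\le C\ell\big(Z_a+J_a+\delta\|\sigma\|\big).
\]
\end{lemma}

\begin{proof}
Let $\partial_0$ be the identity and $\partial_1,\dots,\partial_4$ the partial derivatives. Put
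\[
 K_k(\Theta)=\E_\omega\sum_\iota\overline{\partial_k\psi_{\omega,\iota}(a)}\,\psi_{\omega,\iota}(\Theta),
\]
so that $K_0(\Theta)=K(\Theta-a)$. In $\int K_k\,d\nu$ we separate the cells in $I(a)$ from the others. By \eqref{eq:local} and \eqref{eq:xbar}, the integral has modulus at most $C(Z_a+\delta\|\sigma\|)$. For $\Theta\notin U_a$, we have $[K_k]_\Theta\le C\delta$ by \eqref{eq:local} and \eqref{eq:disjoint}. Applying \eqref{eq:taylor} to the complement of $U_a$, we conclude that
\begin{equation}\label{eq:tests}
 \Big|\int_{U_a}K_k\,d\nu\Big|\le C\big(Z_a+\delta\|\sigma\|\big),\qquad k=0,\dots,4 .
\end{equation}
The case $k=0$ is the first assertion.

The product formula shows that $K(\Theta)=\E\,e(\Xi\cdot\Theta)$ for a random vector $\Xi$ with independent coordinates and $|\Xi_k|\le1$. Hence the functions $K_k$ and their first two derivatives are bounded by $C$. Taylor expansion gives
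\[
 \int_{U_a}K_k\,d\nu=\sum_lM_{kl}\,m_l(a)+O(J_a),\qquad M_{kl}=\partial_lK_k(a).
\]
The Gram matrix $M$ has the quadratic form
\[
 m^*Mm=\Big|m_0+2\pi\imath\sum_{k\ge1}m_k\,\E\,\Xi_k\Big|^2+4\pi^2\sum_{k\ge1}|m_k|^2\Var\Xi_k .
\]
Letting $\Theta\to0$ in \eqref{eq:peak} shows that $\Var\Xi_k\ge c/\ell$. Thus the smallest eigenvalue of $M$ is at least $c/\ell$, and the second assertion follows from \eqref{eq:tests}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:sizes}, $p^d\le n(4\ell^{20})^d\le N_t^2$. So \eqref{eq:chirp}--\eqref{eq:pulses} can be evaluated in time polynomial in $N$ and the number of digits required. Parseval's identity in $t$ and in $i$, together with Lemma \ref{lem:taper} and $\|g_{\omega,v}\|_2\le1$, gives
\[
 \sum_{i,t}|s_i(t)|^2\le\frac{nN_t}{\ell^2p}\cdot\frac{C\ell}{N_Tn}\cdot N_T\sum_{\omega,v}\|g_{\omega,v}\|_2^2\le\frac{C}{\ell}N_TN_t\le N_TN_t .
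\]

We apply the estimates of this section to $\nu=\mu^\#-\mu$. Both measures are feasible in \eqref{eq:bp}, so $\|\vc A\nu\|_2\le2\varrho$. From $\|\mu^\#\|\le\|\mu\|$ we obtain
\begin{equation}\label{eq:cone}
 |\nu|(S^c)\le|\nu|(S)+2\|\mu'\| .
\end{equation}
By Lemma \ref{lem:moments} and \eqref{eq:peak}, each $a\in S$ satisfies
\[
 |\nu(\{a\})|\le C\big(Z_a+\delta\|\sigma\|\big)+\int_{U_a\setminus\{a\}}\big(1-c\ell^{-1}\min\{1,|\Theta-a|^2\}\big)\,d|\nu| .
\]
The boxes $U_a$ are disjoint, so summing over $a$ yields
\[
 |\nu|(S)\le CZ+C\ell^{-8}\|\sigma\|+|\nu|(S^c)-c\ell^{-1}J .
\]
Together with \eqref{eq:cone}, this gives $J\le C\ell\,(Z+\|\mu'\|+\ell^{-8}\|\sigma\|)$. We add the second estimate of Lemma \ref{lem:moments}, summed over $a$, and arrive at
\[
 \|\sigma\|\le C\ell^2\big(Z+\|\mu'\|+\ell^{-8}\|\sigma\|\big).
\]
On the other hand, Lemma \ref{lem:cells} and \eqref{eq:xbar} show that
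\[
 Z\le C\ell^{-4}\|\sigma\|+C\ell^{21d+7/2}\frac{\varrho\sqrt{|S|}}{\sqrt{N_TN_RN_t}} .
\]
After substitution, $\|\sigma\|$ appears on the right-hand side with a coefficient $C\ell^{-2}\le1/2$. Therefore
\[
 \|\sigma\|\le C\ell^2\|\mu'\|+\ell^{27d}\frac{\varrho\sqrt{|S|}}{\sqrt{N_TN_RN_t}} .
\]
The left-hand side of \eqref{eq:error} is at most $\|\sigma\|+2\|\mu'\|$, which proves \eqref{eq:error}. If $\mu'=0$ and $\varrho=0$, then \eqref{eq:error} says that $\mu^\#$ is supported on $S$ and has the weights $\mu_a$.\qed

\subsection{Proof of Corollary \ref{cor:main}}

The assumption on $N_t$ gives $d\ge1$. The choice of $d$ gives $\ell^{45d}\le N_t^{\varepsilon/2}$ and $N_t^{1/(d+1)}\le\ell^{90/\varepsilon}$. Hence \eqref{eq:params} holds, $\Delta\le\ell^{113/\varepsilon}\le N_t^{\varepsilon/2}$, and the assumption on $S$ implies \eqref{eq:sparsity}. Distinct grid points are at distance at least $1$. So, on the grid and with $\mu'=\vc x_{S^c}$, the left-hand side of \eqref{eq:error} equals $\|\vc x^\#-\vc x_S\|_1$. The triangle inequality finishes the proof.\qed

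\section*{Appendix}
\appendix

\section{Proof of Lemma \ref{lem:lift}}\label{app:lift}

An interval of $p$ integers meets each residue class modulo $q$ in at most $2p/q$ points. This gives $\|\mathcal T_q\|_{2\to2}\le1$. Let $M=\lceil\sqrt{pq}\rceil$, represent $k\in\F_p$ by the integer with $|k|<p/2$, and define
\[
 \mathcal R_qg(k)=\sqrt{\frac{2q}p}\,\Big(1-\frac{|k|}M\Big)_+g(k\bmod q).
\]
The same count shows that $\|\mathcal R_q\|_{2\to2}\le2$. For $b=(u_0,z_0)$ we have
\[
 \mathcal R_q\pi_q(b)\mathcal T_qG(k)=\frac qp\sum_{u\in\Z,\ u\equiv u_0\ (q)}\phi_u(k)\,G(k-u),
\]
where
\[
 \phi_u(k)=\phi(k)\,\mathbf 1_{\{0\le k-u<p\}},\qquad \phi(k)=\Big(1-\frac{|k|}M\Big)_+e_q(z_0k).
\]
Expand $\phi_u(k)=\sum_{z\in\F_p}\hat\phi_u(z)e_p(zk)$. This gives the required representation, in which each $u$ contributes $(q/p)\hat\phi_u(z)$ to $\chi_b(u\bmod p,z)$.

We have $\hat\phi(z)=p^{-1}F_M(z_0/q-z/p)$, where $F_M$ is the Fej\'er kernel. It satisfies $0\le F_M(x)\le(4M\dist(x,\Z)^2)^{-1}$. Since $\phi(0)=1$, the vector $\hat\phi$ is a probability vector. Its mass outside
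\[
 E_{z_0}=\big\{z\in\F_p:\dist(z_0/q-z/p,\Z)<1/(2q)\big\}
\]
is at most $Cq/M$.

Call $u$ \emph{interior} if $M-p\le u\le-M$. For such $u$ we have $\phi_u=\phi$. The interior integers are distinct modulo $p$, and $p/q+O(M/q)$ of them are congruent to $u_0$ modulo $q$. There are only $O(M/q)$ further values $u\equiv u_0$ with $\phi_u\neq0$. For these, $\phi_u$ is the product of $\phi$ and the indicator function of an interval, so $\|\hat\phi_u\|_1\le C\log p$.

Let $\chi_b^0$ consist of the contributions of the interior $u$ and of $z\in E_{z_0}$, rescaled to have sum $1$. The estimates above give
\[
 \|\chi_b-\chi^0_b\|_1\le C\Big(\frac qM+\frac{M\log p}p\Big)\le C\sqrt{q/p}\,\log p .
\]
The support of $\chi_b^0$ has at most $(2p/q)^2$ points. The first coordinate of such a point determines the interior integer $u$, and hence $u_0$. The second determines $z_0$, because the sets $E_{z_0}$ are disjoint. So the supports are pairwise disjoint.\qed

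\section{Basic calculations for Lemma \ref{lem:taper}}\label{app:taper}

By the Cauchy--Schwarz inequality, $|\kappa_L^{(j)}|\le(2\pi)^j$. If $L\le\ell$, the bound on $w^L$ is clear and no $x$ has $|x|\ge\ell$.

Now let $L>\ell$, and put $\varphi(t)=\exp(-\pi\ell(t-1/2)^2)$. Then $w_i^L=\gamma\,\ell^{1/4}L^{-1/2}\varphi(i/L)$ with $c\le\gamma\le C$, which gives the bound on $w^L$. Let $x$ be complex with $|\operatorname{Im}x|\le1$. Extending the sum that defines $\kappa_L(x)$ to all $i\in\Z$ changes it by at most $C\ell^{1/4}e^{-\pi\ell/4}$. By Poisson summation, the extended sum has modulus at most
\[
 C\sum_{m\in\Z}\exp\big(-\pi(\operatorname{Re}x-mL)^2/\ell\big).
\]
Hence $|\kappa_L(x)|\le Ce^{-\ell/2}$ whenever $\dist(\operatorname{Re}x,L\Z)\ge\ell-1$. Cauchy's estimates give the bounds on the derivatives.

For the last assertion we use the standard estimate for the Dirichlet kernel,
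\begin{equation}\label{eq:dirichlet}
 \Big|\frac1m\sum_{i=0}^{m-1}e(i\theta)\Big|\le1-c\min\{1,m^2\dist(\theta,\Z)^2\},\qquad m\ge2 .
\end{equation}
The probability vector $((w_i^L)^2)_i$ dominates $c$ times the uniform distribution on an interval of $m\ge\max\{2,L/\sqrt\ell\}$ integers. For $L\le\ell$ we take all indices, and for $L>\ell$ those with $|i/L-1/2|\le\ell^{-1/2}$. Now \eqref{eq:dirichlet} with $\theta=x/L$ gives the bound on $k_L$.\qed

\section{The Alltop sequence}\label{app:alltop}

Let $N_T=N_R=1$, let $N_t$ be a large prime, and suppose that $\Delta\le N_t^{1/6}$. The Alltop sequence is $s(t)=e_{N_t}(t^3)$. We exhibit two separated scenes on the grid, with $O(\sqrt{N_t}\log N_t)$ targets each, that this pulse cannot stably distinguish.

Put $\Lambda=\lceil\Delta\rceil$ and $\tau=3\Lambda^2$. For $\operatorname{Re}\zeta>0$ and $u\in\Z$, Poisson summation gives
\[
 \phi_\zeta(u):=\sum_{m\in\Z}e^{-\pi\zeta(u+mN_t)^2/N_t}=(\zeta N_t)^{-1/2}\sum_{k\in\Z}e^{-\pi k^2/(\zeta N_t)}\,e_{N_t}(ku).
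\]
Since $\phi_{1+2\imath}(u)=e_{N_t}(-u^2)\phi_1(u)$, expanding $(t-\tau)^3$ shows that
\[
 \phi_1(3\Lambda t)\,s(t-\tau)=\phi_{1+2\imath}(3\Lambda t)\,e_{N_t}(3\tau^2t-\tau^3)\,s(t).
\]
Truncate both Fourier series at $|k|\le\sqrt{N_t}\log N_t$. The left-hand side becomes the echo of a scene with delay $\tau$ and Doppler shifts $3\Lambda k$. The right-hand side becomes the echo of a scene with delay $0$ and Doppler shifts $3\tau^2+3\Lambda k$. Both scenes are separated and satisfy $|f|\le N_t/\Delta$. Their $\ell_1$-distance is at least $1/2$, while their echoes differ by at most $\exp(-c\log^2N_t)$ in $\ell_2$.

\end{document}
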